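\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref,a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\rad}{rad}
\newcommand{\g}[1]{\mathfrak{#1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\step}[1]{\medskip\noindent\emph{#1}}

\begin{document}

\title{Polar actions on completely solvable Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be a simply connected completely solvable Lie group with an arbitrary left-invariant metric. We classify the polar actions on~$S$ by groups of isometries which normalize~$S$. Each of them is lifted from a quotient of~$S$ which is a product of Damek-Ricci spaces and one warped product. This accounts for all polar actions if the isometry group has no non-compact simple subgroup. We also find all polar homogeneous foliations of~$S$ whenever the isometry group is linear, in particular on all homogeneous Einstein manifolds of negative scalar curvature.
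\end{abstract}

\maketitle

\section{Introduction}

An isometric action on a complete Riemannian manifold is \emph{polar} if it is proper and admits a \emph{section}, that is, a complete connected submanifold which crosses every orbit and does so at right angles. This article is about polar actions on solvable Lie groups with left-invariant metrics.

In the non-compact setting, most known results concern symmetric spaces. Polar representations were classified by Dadok~\cite{Da}, and polar actions on real and complex hyperbolic spaces by Wu~\cite{Wu} and by D\'iaz-Ramos, Dom\'inguez-V\'azquez and Kollross~\cite{DDK}. Polar homogeneous foliations of symmetric spaces of non-compact type have been determined for flat sections~\cite{BDT}, in codimension two~\cite{DL1} and, recently, in rank one~\cite{DL2}. For homogeneous spaces of dimension three, see~\cite{DFO}.

Our starting point is the following theorem of Kollross~\cite[Theorem~1.1]{Ko}. Let $\g a\oplus\g v\oplus\g z$ be the Lie algebra of a Damek-Ricci space and let $\g b\subseteq\g a$, $\g w\subseteq\g v$ be subspaces. Let $Q$ be a compact connected group of orthogonal automorphisms which preserves~$\g w$ and acts polarly on $\g v\ominus\g w$ with a section~$\ell$ such that $J_X\ell\perp\ell$ for all $X\in\g z$. Then $Q\ltimes\exp(\g b\oplus\g w\oplus\g z)$ acts polarly.

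We replace this sufficient condition by a necessary and sufficient one, valid on every completely solvable group and for every left-invariant metric. Nothing is assumed about curvature, rank or the shape of the sections. Throughout, $S$ is a simply connected Lie group which is \emph{completely solvable}, i.e.\ all operators $\ad X$, $X\in\g s$, have only real eigenvalues. It carries a left-invariant metric, and $K$ is the group of its orthogonal automorphisms. Thus $K\ltimes S$ is the normalizer of~$S$ in the isometry group. The remaining notation is explained in Section~\ref{sec:solv}.

\begin{theorem}\label{thm:main}
A closed connected subgroup of $K\ltimes S$ acts polarly on~$S$ if and only if one of its conjugates has the same orbits as a group $Q\ltimes S'$ of the following kind. The group $Q\subseteq K$ is compact and connected, there is a $Q$-invariant orthogonal decomposition
\begin{equation}\label{eq:dec}
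\g s=\g s_0\oplus\g s_1\oplus\dots\oplus\g s_r\oplus\g i,\qquad
\g s_0=\g t\oplus\g u,\qquad
\g s_j=\R A_j\oplus\g v_j\oplus\g z_j\quad(j\ge1),
\end{equation}
with $r\ge0$ and $\g s'=\R A_1\oplus\dots\oplus\R A_r\oplus\g i$, and the following conditions hold.
\begin{enumerate}
\item[(i)] The subspace $\g i$ is an ideal, and $\g s/\g i\cong\g i^\perp$ is the direct sum of the ideals $\g s_0,\dots,\g s_r$. In this quotient, $\g t$ is a subalgebra, $\g u$ is an abelian ideal, and $\g s_1,\dots,\g s_r$ are of Damek-Ricci type.
\item[(ii)] The space of $Q$-fixed vectors in $\g s_0$ is $\g t$. The group $Q$ acts polarly on $\g u\oplus\bigoplus_j(\g v_j\oplus\g z_j)$ with a section $\ell_0\oplus\bigoplus_j(\ell_j\oplus\R Z_j)$, where $\ell_0\subseteq\g u$, $\ell_j\subseteq\g v_j$, $Z_j\in\g z_j$, and $J_X\ell_j\perp\ell_j$ for all $X\in\g z_j$.
\item[(iii)] The $\g i$-component $\Omega$ of the Lie bracket vanishes on $\g s_j\times\g s_k$ for $0\le j<k\le r$, and on $\g t\oplus\ell_0$. If $\g z_j=0$ and $\dim\ell_j\ge2$, it vanishes on $\R A_j\oplus\ell_j$. If $\g z_j\neq0$, there is $B_j\in\g i$ such that $\Omega=\langle[\cdot,\cdot],Z_j\rangle B_j$ on
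\[
\g c_j:=\R A_j\oplus\ell_j\oplus J_{Z_j}\ell_j\oplus\R Z_j .
\]
\end{enumerate}
The sections are closed and embedded. They are isometric to the product of $\exp(\g t\oplus\ell_0)$ and $r$ factors, each of which is a line or a real hyperbolic space.
\end{theorem}

So Damek-Ricci metrics, which do not appear in the hypothesis, are forced by polarity: they are the building blocks of the general case. The actions in Kollross' theorem correspond to $\g i=\g w\oplus\g z$, with $r=0$, or with $r=1$ and $\g z_1=0$. Corollary~\ref{cor:DR} shows what else occurs on a Damek-Ricci space.

By work of Gordon and Wilson~\cite{GW}, see also~\cite[Sections~3 and~6]{Ja}, the group $K\ltimes S$ contains every connected group of isometries unless the isometry group has a non-compact simple subgroup. If there is no such subgroup, Theorem~\ref{thm:main} describes all polar actions of connected groups on~$S$. This applies, for instance, to every metric on a unimodular group~$S$. For foliations we can also treat large isometry groups.

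\begin{theorem}\label{thm:fol}
Assume that the isometry group of~$S$ is linear. A closed connected group of isometries acts polarly with all orbits of the same dimension if and only if it is orbit equivalent to a subgroup $S'\subseteq S$ as in Theorem~\ref{thm:main} with $Q$ trivial. In this case $\g u=0$, $\g z_j=0$ and $\ell_j=\g v_j$.
\end{theorem}

The hypothesis holds if $[\g s,\g s]$ contains the center of~$\g s$~\cite{Ja}. By~\cite{BL,He,La,Ja}, Theorem~\ref{thm:fol} therefore applies to every homogeneous Einstein manifold of negative scalar curvature.

The proof of Theorem~\ref{thm:main} needs no classification of totally geodesic submanifolds. We enlarge a polar action by a minimal normal subgroup, which preserves polarity, and argue by induction. Sections~\ref{sec:solv} and~\ref{sec:polar} contain the tools. We construct the actions in Section~\ref{sec:ex} and show in Section~\ref{sec:class} that there are no others. Theorem~\ref{thm:fol} is proved in Section~\ref{sec:fol}.

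\section{Solvable groups and Damek-Ricci spaces}\label{sec:solv}

The exponential map of~$S$ is a diffeomorphism. Connected subgroups, and quotients by connected normal subgroups, are again simply connected and completely solvable. We often use two elementary facts about an operator~$D$ with real eigenvalues: a curve $t\mapsto e^{tD}v$ which is bounded on~$\R$ is constant, and $D=0$ if $D$ is skew-symmetric.

Let a compact connected group~$Q$ act on~$S$ by orthogonal automorphisms, not necessarily effectively. We identify all tangent spaces of~$S$ with~$\g s$ by left translation. Then an element of $Q\ltimes S$ acts on tangent vectors by its $Q$-component. The Killing field induced by $Z=R+Y\in\g q\ltimes\g s$ is
\begin{equation}\label{eq:kill}
Z^*(p)=\pr_{\g s}\Ad(p^{-1})Z ,
\end{equation}
and the Koszul formula gives, at the identity~$e$,
\begin{equation}\label{eq:nabla}
2\langle\nabla_UZ^*,U'\rangle=2\langle RU,U'\rangle+\langle[Y,U],U'\rangle-\langle U,[Y,U']\rangle-\langle[U,U'],Y\rangle .
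\end{equation}
By a \emph{character} we mean a $Q$-invariant linear form~$\lambda$ on~$\g s$ which vanishes on $[\g s,\g s]$. We extend it by zero to~$\g q$, so that $\lambda(Z^*(p))=\lambda(Z)$ for all~$p$. The corresponding homomorphism $S\to\R$ is also denoted by~$\lambda$.

Consider a metric Lie algebra with an orthogonal decomposition $\R A\oplus\g v\oplus\g z$, where $\g v\ne0$, $\ad A=1$ on~$\g v$ and $\ad A=2$ on~$\g z$. For $X\in\g z$ define $J_X\colon\g v\to\g v$ by $\langle J_XU,U'\rangle=\langle[U,U'],X\rangle$. We call the algebra \emph{of Damek-Ricci type} if, once the metric is scaled so that $|A|=1$, we have $J_X^2=-4|X|^2$ for all~$X$. Up to scaling, the corresponding groups are the Damek-Ricci spaces~\cite{BTV}; for $\g z=0$ they are real hyperbolic spaces. Their curvature is non-positive. If $|A|=1$, then
\[
\nabla_A=0,\qquad\nabla_UU'=\tfrac12[U,U']+\langle U,U'\rangle A,\qquad\nabla_UX=\nabla_XU=-\tfrac12J_XU
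\]
for left-invariant fields $U,U'\in\g v$ and $X\in\g z$. In particular, the curvature tensor satisfies
\begin{equation}\label{eq:curv}
\mathcal R(X,X')U=\tfrac12J_XJ_{X'}U\qquad\text{for orthogonal }X,X'\in\g z .
\end{equation}
The geodesic starting at~$e$ in the direction of a unit vector $U\in\g v$ is
\begin{equation}\label{eq:geod}
\gamma_U(t)=\exp(xU)\exp(\log y\cdot A),\qquad x=\tanh t,\quad y=1/\cosh t .
\end{equation}
We have $x^2+y^2=1$ and $\gamma_U'=yU-xA$. For $X\in\g z$ the field $yX+\frac x2J_XU$ is parallel along~$\gamma_U$. If $R$ is a skew-symmetric derivation, then along~$\gamma_U$
\begin{equation}\label{eq:along}
A^*=A+\frac xyU,\qquad R^*=\frac xyRU-\frac{x^2}{2y^2}[U,RU].
\end{equation}

\section{Polar actions}\label{sec:polar}

We allow sections to be immersed. Those we find are closed and embedded, so this convention does not affect the results. A point is \emph{regular} if its orbit has maximal dimension. The tangent and normal spaces of the orbit through~$p$ are denoted by $\cV_p$ and~$\cN_p$. We use the following facts on proper isometric actions of connected groups on complete manifolds.

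\begin{enumerate}
\item[(P1)] An action is polar if and only if $\cN$ is integrable on the regular set. Sections are totally geodesic. See \cite{PT} and \cite[Theorem~A]{HLO}.
\item[(P2)] The slice representation of a polar action at~$p$ is polar, and its sections are the tangent spaces of the sections through~$p$~\cite{PT}.
\item[(P3)] A complete connected totally geodesic submanifold $\Sigma\ni p$ is a section if $T_p\Sigma$ is a section of the slice representation and $\nabla_UZ^*\perp T_p\Sigma$ for all $U\in T_p\Sigma$ and all $Z$ in a complement of the isotropy algebra~\cite[Proposition~3.2]{Ko}.
\item[(P4)] Let $W=W_1\oplus W_2$ be a polar representation of a compact connected group~$Q$. Its sections are the sums of sections of $W_1$ and~$W_2$. The identity component of the pointwise stabilizer of a section of~$W_2$ has the same orbits on~$W_1$ as~$Q$. Thus the orbits are products, and the non-trivial irreducible summands are pairwise inequivalent. If there are no non-zero fixed vectors, $W/Q$ is a simplicial cone. See~\cite{Da}.
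\item[(P5)] If $H\subseteq\tilde H$ have the same orbit through~$p$ and their slice representations at~$p$ have the same orbits, then $H$ and~$\tilde H$ have the same orbits~\cite[Section~2.2]{DDK}.
\end{enumerate}

Let $Q$ be as in Section~\ref{sec:solv}, let $S'\subseteq S$ be a connected $Q$-invariant subgroup, and let $H$ be a closed connected subgroup of $\tilde H=Q\ltimes S'$. We call $(H,Q,S')$ an \emph{adapted triple} if $H\cdot e=S'$, $[\tilde{\g h},\tilde{\g h}]\subseteq\g h$, and the projection of~$H$ is dense in~$Q$. This is a variant of the normal modifications of~\cite{GW}.

\begin{lemma}\label{lm:adapted}
Let a compact connected group~$C$ act on~$S$ by orthogonal automorphisms. After conjugation by an element of~$S$, every closed connected subgroup $H\subseteq C\ltimes S$ belongs to an adapted triple with $Q\subseteq C$.
\end{lemma}

\begin{proof}
Let $\rho$ be the sum of the adjoint representation of $C\ltimes S$ and a faithful representation of~$C$. Let $\hat H$ and~$\hat S$ be the identity components of the Zariski closures of $\rho(H)$ and~$\rho(S)$. Then $\hat S$ is triangular and $\hat H\subseteq\rho(C)\ltimes\hat S$. Hence $\hat H$ is the semidirect product of a compact group and $\hat H\cap\hat S$. A compact subgroup of $\rho(C)\ltimes\hat S$ is conjugate into~$\rho(C)$. So it lies in the normal subgroup $\rho(C\ltimes S)$, and it is conjugate into $\rho(C)$ by an element of~$\rho(S)$. We may thus assume that the compact factor of $\hat H$ is~$\rho(Q)$, where $Q$ is the closure of the projection of~$H$ to~$C$.

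By Chevalley's theorems on algebraic hulls, $\hat{\g h}$ maps $\g h$ into $[\g h,\g h]$, and $[\hat{\g h},\hat{\g h}]=\rho[\g h,\g h]$. Hence $[\g q,\g h]\subseteq\g h$, and $[\g q,\g q]\subseteq\g h$ modulo the center of $\g c\ltimes\g s$. As $[\g q,\g q]$ is perfect, it is contained in~$\g h$. Now put $\tilde{\g h}=\g q+\g h$ and $\g s'=\tilde{\g h}\cap\g s=\pr_{\g s}\g h$.
\end{proof}

\begin{lemma}\label{lm:enlarge}
Let $H\subseteq Q\ltimes S$ act polarly, and let $V\subseteq\g s$ be a $Q$-invariant abelian ideal with $[\g h,V]=V$. If $L=H\exp(V)$ is closed, it acts polarly.
\end{lemma}

\begin{proof}
We have $\Ad(\exp v)Z=Z+[v,Z]$ for $v\in V$. So $\g l$ is spanned by finitely many conjugates of~$\g h$. On an open dense set, the normal distribution of~$L$ is therefore an intersection of integrable distributions. Now use continuity and~(P1).
\end{proof}

\begin{lemma}\label{lm:bounded}
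Let $H\subseteq Q\ltimes S$ act polarly with section~$\Sigma$, and let $X$ be in the center of~$\g s$. If $\Ad(p_n^{-1})Z_n\to X$ for some $p_n\in\Sigma$ and $Z_n\in\g h$, then $X$ is orthogonal to~$\Sigma$ everywhere.
\end{lemma}

\begin{proof}
Tangential parts of Killing fields along a totally geodesic submanifold are Killing fields, so $\Sigma$ is homogeneous~\cite[Section~VII.8]{KN}. The tangential part~$Y$ of $X^*=X$ is a bounded Killing field of~$\Sigma$. Fix $o\in\Sigma$, and let $Y_n$ be the pull-back of~$Y$ by an isometry of~$\Sigma$ which takes $o$ to~$p_n$. By~\eqref{eq:kill}, the supremum of $|(X-Z_n)^*|$ on the unit ball around~$p_n$ tends to zero. Since $Z_n^*\perp\Sigma$, it follows that $Y_n\to0$ uniformly on the unit ball around~$o$. The suprema over this ball and over~$\Sigma$ are two norms on the finite-dimensional space of bounded Killing fields of~$\Sigma$. Hence $\sup|Y|=\sup|Y_n|\to0$.
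\end{proof}

\section{Construction of polar actions}\label{sec:ex}

\begin{lemma}\label{lm:iso}
Let $Q$ be a compact connected group of orthogonal automorphisms of an algebra $\R A\oplus\g v\oplus\g z$ of Damek-Ricci type. Assume that $Q$ acts polarly on~$\g v$ with a section~$\ell$ such that $J_X\ell\perp\ell$ for all $X\in\g z$. Then each $\exp(J_X)\ell$ is a section, and $J_XJ_{X'}\ell\perp\ell$ whenever $X\perp X'$.
\end{lemma}

\begin{proof}
By equivariance, the hypothesis holds for all sections. So the linear vector field~$J_X$ is tangent to the $Q$-orbits, which proves the first claim. Take a regular vector $U_0\in\ell$ and $R\in\g q$ with $RU_0=J_XU_0$. The flow of $R-J_X$ preserves the orbits and fixes~$U_0$, so it preserves~$\ell$. As $(R-J_X)\ell\perp\ell$, we get $R=J_X$ on~$\ell$. For $U,U'\in\ell$ this gives $0=R[U,U']=[J_XU,U']+[U,J_XU']$. The inner product with~$X'$ is $-2\langle J_XJ_{X'}U,U'\rangle$.
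\end{proof}

\begin{proposition}\label{prop:ex}
Assume that \eqref{eq:dec} satisfies \textup{(i)} and~\textup{(ii)}, and let $\bar S=S/\exp\g i$. Then $Q\ltimes S'$ acts polarly on~$\bar S$. It acts polarly on~$S$ if and only if \textup{(iii)} holds, and then the sections are as described in Theorem~\ref{thm:main}.
\end{proposition}

\begin{proof}
We define a totally geodesic submanifold $\bar\Sigma=\Sigma_0\times\dots\times\Sigma_r$ of~$\bar S$. The operators in $\ad\g t$ commute with~$Q$ and have real eigenvalues. By~(P4) they are scalar on each irreducible summand of~$\g u$. So $\g t\oplus\ell_0$ is a subalgebra of~$\g s_0$ whose orthogonal complement is an ideal, and $\Sigma_0=\exp(\g t\oplus\ell_0)$ is totally geodesic.

If $\g z_j=0$, let $\Sigma_j$ be the totally geodesic subspace of real hyperbolic space tangent to~$\ell_j$. If $\g z_j\ne0$, then $\g c_j$ is a subalgebra of~$\g s_j$ by Lemma~\ref{lm:iso}. The corresponding subgroup is a totally geodesic complex hyperbolic space (cf.~\cite{Rou}), and $\omega_j=\langle[\cdot,\cdot],Z_j\rangle$ is a multiple of its K\"ahler form. The subspace $\ell_j\oplus\R Z_j$ is Lagrangian. So it is tangent to a totally geodesic Lagrangian real hyperbolic space~$\Sigma_j$.

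By~\eqref{eq:nabla} we have $\nabla A_j^*=0$ at $e\in\bar S$. Hence $\bar\Sigma$ is a section by~(P3).

The orbits in~$S$ are the preimages of the orbits in~$\bar S$, and the horizontal distribution of the Riemannian submersion $S\to\bar S$ is~$\g i^\perp$. Therefore $\cN$ is integrable on~$S$ if and only if $\Omega$ vanishes on all tangent spaces of all sections in~$\bar S$. By equivariance it suffices that it vanishes on those of~$\bar\Sigma$. In this case the simply connected manifold~$\bar\Sigma$ has a horizontal lift, which is a closed embedded section. Condition~(iii) clearly implies this vanishing.

Conversely, assume that $\Omega$ vanishes on the tangent spaces of all sections. By~(P4) these are the sums $E_0\oplus\dots\oplus E_r$, where the $E_j$ run independently through the tangent spaces of the sections in the factors. The spaces~$E_j$ span~$\g s_j$, as one sees at~$e$ and along the geodesics~\eqref{eq:geod}. Hence $\Omega(\g s_j,\g s_k)=0$ for $j\ne k$. Also, $\Omega$ vanishes on $E_0=\g t\oplus\ell_0$.

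Now fix $j\ge1$, drop the index and scale so that $|A|=1$. If $\g z=0$, the tangent spaces of~$\Sigma_j$ are the hyperplanes $(yA+xU)^\perp$ of $\R A\oplus\ell$, with $U\in\ell$ a unit vector. They form an open set of hyperplanes, so $\Omega$ vanishes on $\R A\oplus\ell$ if $\dim\ell\ge2$. If $\g z\ne0$, let $|Z|=1$ and $J=\frac12J_Z$. For unit $U\in\ell$, parallel transport along~$\gamma_U$ gives $\Omega(yU-xA,\,yZ+xJU)=0$, that is,
\[
\Omega(U,Z)=\Omega(A,JU)=0,\qquad\Omega(U,JU)=\Omega(A,Z).
\]
By Lemma~\ref{lm:iso} we may replace $\ell$ by $e^{sJ}\ell$. This gives $\Omega(JU,Z)=\Omega(A,U)=0$, and $\Omega(e^{sJ}U,e^{sJ}U')=0$ for $U,U'\in\ell$. So $\Omega$ vanishes on $\ell$ and on~$J\ell$, and $\Omega(U,JU')$ is symmetric in $U,U'$. Altogether $\Omega=\frac12\omega_j\,\Omega(A,Z)$ on~$\g c_j$.
\end{proof}

\begin{lemma}\label{lm:facts}
Assume \textup{(i)--(iii)}. Let $\Sigma$ be the horizontal lift of~$\bar\Sigma$ through~$e$, and let $\g q_0\subseteq\g q$ be the centralizer of~$T_e\Sigma$.
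\begin{enumerate}
\item[(a)] The normal spaces of the regular orbits contain~$\g t$ and span~$\g i^\perp$.
\item[(b)] If $\g t=0$, $Z\in\g q\ltimes\g s'$ and $Z^*$ is bounded along~$\Sigma$, then $Z\in\g q_0+\g i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part~(a) is contained in the preceding proof. For~(b), write $Z\equiv R+\sum a_jA_j$ modulo~$\g i$. Since $\bar S$ has non-positive curvature, the bounded Jacobi field~$Z^*$ is parallel along each geodesic of~$\bar\Sigma$. At~$e$ this gives $R\in\g q_0$, so $R^*=0$ on~$\bar\Sigma$. Then all $a_j$ vanish by~\eqref{eq:along}.
\end{proof}

\section{The classification}\label{sec:class}

\begin{proposition}\label{prop:class}
Let $(H,Q,S')$ be an adapted triple such that $H$ acts polarly. Then $H$ and $Q\ltimes S'$ have the same orbits. Moreover, after conjugating $H$ and~$S'$ by a $Q$-fixed element of~$S$, there is a decomposition~\eqref{eq:dec} which satisfies \textup{(i)}, \textup{(ii)} and $\g s'=\bigoplus_j\R A_j\oplus\g i$.
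\end{proposition}

Condition~(iii) then holds by Proposition~\ref{prop:ex}, and we will use it in the induction.

\begin{proof}
We use induction on $2\dim S-\dim S'$. We may assume that $\g s\ne0$ and that $Q$ acts effectively.

\step{Step 1. We may assume that the spaces $\cV_p$ span~$\g s$.}
Their span is $\g m=\pr_{\g s}\g d$, where $\g d$ is the span of $\Ad(S)\g h$. The ideal $\g d\cap\g s$ is invariant under $H$ and~$S$, hence under~$Q$. If $R+Y\in\g d$, then $R=-\ad Y$ on $\g s/(\g d\cap\g s)$, so both operators vanish there. Thus $\g m$ is an ideal, and $Q$ fixes $\g t:=\g m^\perp$ pointwise. Suppose that $\g t\ne0$.

The elements of~$\g t$ are the left-invariant fields tangent to~$\cN$. Since $\cN$ is integrable, $\g t$ is a subalgebra and the flow of each $T\in\g t$ preserves~$\cN$. This flow commutes with~$H$, so it also preserves~$\cV$. If $P_p$ is the orthogonal projection onto~$\cV_p$ at a regular point~$p$, we obtain
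\[
P_{p\exp(tT)}=e^{-t\ad T}P_p\,e^{t\ad T}.
\]
This curve is bounded, hence constant. So $\ad T$ preserves $\cV_p$ and~$\cN_p$. By continuity it preserves all tangent spaces of sections and their orthogonal complements.

Let $M=\exp\g m$. Then $S=M\cdot\exp\g t$, and $Q\ltimes S'$ acts on the first factor only. The $H$-action on~$M$ is polar, since its normal distribution is $\cN\cap\g m$. Apply the induction hypothesis to~$M$. The spaces $\cV_p$ with $p\in M$ already span~$\g m$. So by Lemma~\ref{lm:facts}(a) the decomposition has the form $\g m=\g u\oplus\g s_1\oplus\dots\oplus\g s_r\oplus\g i$, and $\g i$ is the intersection of the regular~$\cV_p$. Hence $\g i$ is an ideal of~$\g s$.

It remains to show that the derivation~$\delta$ of $\g m/\g i$ induced by $\ad T$ vanishes on each~$\g s_j$. It preserves $\g s'/\g i$, because $\g s'$ is the intersection of the normal spaces at~$e$ of the sections through~$e$. It also takes values in the nilradical. So $\delta A_j=0$, and $\delta$ preserves $\g v_j$, $\g z_j$ and the center~$\g u$. For $U\in\g v_j$, the geodesic~$\gamma_U$ lies in a section, so $\delta A_j^*\perp\gamma_U'$ along it. By~\eqref{eq:along} this means $\langle\delta U,U\rangle=0$. Having real eigenvalues, $\delta$ vanishes on~$\g v_j$, and then on $\g z_j=[\g v_j,\g v_j]$.

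\step{Step 2. We may assume that no non-zero $Q$-invariant ideal is contained in all regular~$\cV_p$.}
The normal subgroup~$I$ defined by such an ideal preserves every $H$-orbit and lies in~$S'$. The closure of the image of~$H$ forms an adapted triple with $Q$ and $S'/I$, and it acts polarly on $S/I$ by~(P1). We apply the induction hypothesis and pull back; note that $Q$-fixed elements of $S/I$ have $Q$-fixed preimages.

\step{Step 3. Enlarging the group.}
Let $0\ne Z\in\g h$. A connected real triangular group has a fixed point in every orbit closure in projective space~\cite{Vi}. So there are $x_n\in S$ and $Z_n\in\R Z$ with $\Ad(x_n^{-1})Z_n\to X\ne0$ and $[\g s,X]\subseteq\R X$. If $X=R+Y$ with $R\neq0$, then $[\g s,X]=0$ and $R=-\ad Y$, which is impossible. Hence $X$ lies in
\[
\g w=\{X'\in\g s\mid[U,X']=\lambda(U)X'\text{ for all }U\in\g s\}
\]
for a weight~$\lambda$ of~$\g s$. Since $Q$ is connected, $\lambda$ is a character and $\g w$ is a $Q$-invariant abelian ideal.

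Suppose that $[\g h,\g w]=0$. Then $Q$ acts trivially on~$\g w$ and $\lambda(\g h)=0$. By Step~1, $\lambda=0$, so $X$ is central in $\g q\ltimes\g s$. Write $x_n=h_np_nk_n$ with $h_n\in H$, $k_n\in Q$ and $p_n$ in a given section. Then $\Ad(p_n^{-1})\Ad(h_n^{-1})Z_n\to X$. By Lemma~\ref{lm:bounded}, $X$ is orthogonal to every section, contrary to Step~2.

So there is an irreducible $Q$-submodule $V\subseteq\g w$ with $[\g h,V]\ne0$. It is an abelian ideal. It is irreducible under~$H$, so $[\g h,V]=V$. If $V\subseteq\g s'$, then $V\subseteq[\tilde{\g h},\tilde{\g h}]\subseteq\g h$, again contrary to Step~2. Thus $V\cap\g s'=0$. Put
\[
\g s''=\g s'\oplus V,\qquad L=H\ltimes\exp V .
\]
Then $(L,Q,S'')$ is an adapted triple, and $L$ acts polarly by Lemma~\ref{lm:enlarge}. We apply the induction hypothesis to it.

\emph{From now on, the decomposition~\eqref{eq:dec} and the symbols $\bar S$, $\bar\Sigma$, $\Sigma$, $\g q_0$ refer to~$L$.} In particular $\g s''=\g a\oplus\g i$, where $\g a=\bigoplus_j\R A_j$. Lemma~\ref{lm:facts}(a) and Step~1 give $V\subseteq\g i$ and $\g t=0$. The space $\nu=\g s''\ominus\g s'$ is isomorphic to~$V$ as a $Q$-module.

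\step{Step 4. The groups $H$ and $Q\ltimes S'$ have the same orbits.}
The isotropy group $Q'=H_e=L_e$ is connected and normal in~$Q$. It acts polarly on $\g s\ominus\g s'$, and by induction it has the same orbits as~$Q$ on $\g s\ominus\g s''$. By (P4) and~(P5) it suffices to prove the same on~$\nu$. If $Q'$ has no non-zero fixed vector in~$\nu$, the connected group~$Q$ acts isometrically, hence trivially, on the simplicial cone $\nu/Q'$, and we are done.

Otherwise $Q'$ acts trivially on~$\nu$, so $\nu$ is tangent to a section. Suppose that $Q$ acts non-trivially on~$\nu$. Write $U_1,U_2\in\nu$ as $U_i=X_i+Y_i$ with $X_i\in V$ and $Y_i\in\g s'$. The form $U_i\mapsto\lambda(Y_i)$ is $Q$-invariant, hence zero, so $[U_1,U_2]=[Y_1,Y_2]$. Let $R+Y\in\g h$. Since $[\g s',\g s']\subseteq\g h$, we can arrange $Y\perp[\g s',\g s']$ without changing~$R$. As $\ad Y$ is scalar on $\g s''/\g s'$, polarity and~\eqref{eq:nabla} give $\langle RU_1,U_2\rangle=0$. By density $Q$ acts trivially on~$\nu$, a contradiction.

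From now on we assume $H=Q\ltimes S'$.

\step{Step 5. The basic identity.}
Extend each $\xi\in V^*$ to $\g l=\g h\oplus V$ by zero on~$\g h$, and let $E=V^*+\R\lambda\subseteq\g l^*$. We claim that there are a function $f\ge0$ on~$\Sigma$ with $f(e)=1$ and a linear map $E\to\g l$, $\eta\mapsto w_\eta$, such that
\begin{equation}\label{eq:star}
\langle w_\eta^*,Z^*\rangle=f^2\,\eta(Z)\quad\text{along $\Sigma$, for all }Z\in\g l .
\end{equation}
In particular $|w_\eta^*|=f\,|w_\eta^*(e)|$. The elements $w_\eta$ only matter modulo~$\g q_0$, whose Killing fields vanish on~$\Sigma$.

Let $O\subseteq\Sigma$ be a small connected open set of $L$-regular points. Near~$O$, the manifold~$S$ is locally the product of~$O$ and an $L$-orbit. The metric of the orbit through $p\in O$ is an inner product~$g_p$ on $\g l/\g q_0$, which we regard as a map to the dual space. Let $v\in V$ be regular for~$Q$ and consider the conjugate $\g h^v=\{Z+[Z,v]\mid Z\in\g h\}$ of~$\g h$. By~(P4) we have $\g q_0v=\g qv$. So the annihilator of $\g h^v+\g q_0$ in~$\g l^*$ is
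\[
E_v=\{\xi-\xi(v)\lambda\mid\xi\in V^*,\ \xi(\g qv)=0\}.
\]
Counting dimensions, we see that the points of~$O$ are regular for the polar action of~$\g h^v$. Its normal space at~$p$ is $T_p\Sigma\oplus g_p^{-1}E_v$. The $L$-invariant extensions of vector fields on~$O$ are tangent to this integrable distribution, so their flows preserve it. Hence $g_p^{-1}E_v\subseteq\g l/\g q_0$ does not depend on~$p$. Fix $p_0\in O$. Then $F_p=g_{p_0}g_p^{-1}$ preserves every~$E_v$, and it is diagonalizable with positive eigenvalues.

We show that $F_p$ is scalar on~$E$. If $\lambda=0$, the $E_v$ span~$V^*$. Moreover, $F_p$ commutes with~$\g q_0$, which acts irreducibly on~$V$ by~(P4). So $F_p$ is scalar on~$V^*$. If $\lambda\ne0$, let $v$ vary in a section~$\g b$ of~$V$. The $E_v$ then form an open set of hyperplanes in $\g b^*\oplus\R\lambda$, so $F_p$ is scalar on this space. These spaces all contain~$\lambda$ and span~$E$.

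Writing $F_p|_E=f(p)^{-2}$ and $w_\eta=g_{p_0}^{-1}\eta$, we get~\eqref{eq:star} on~$O$, and $\eta(w_\eta)>0$ for $\eta\neq0$. The function $f^2$ and the identity extend to~$\Sigma$ by analyticity. If $f(e)=0$, then $w_\eta\in\g q$ and $\eta(w_\eta)=0$, which is false. So we may normalize $f(e)=1$, and the claim is proved.

We record a consequence. Let $\g j=\g i\cap\ker\lambda$ and $\g i_0=\g j\cap\g s'$. Then $\g j=\g i_0\oplus V$; let $\zeta\colon\g j\to V$ be the projection. Taking $Z=\Ad(p)Y$ in~\eqref{eq:star} gives
\begin{equation}\label{eq:zeta}
\langle w_\xi^*(p),Y\rangle=f(p)^2\,\xi\bigl(\zeta(\Ad(p)Y)\bigr)\qquad(p\in\Sigma,\ Y\in\g j,\ \xi\in V^*).
\end{equation}
In particular, $f(p)\,\|\zeta\circ\Ad(p)\|$ is bounded on~$\Sigma$.

Put $\zeta^p=e^{-\lambda(p)}\zeta\circ\Ad(p)$ for $p\in S$. As $\zeta$ is $L$-equivariant, $\|\zeta^p\|$ is constant on $L$-orbits. Let $S^\flat\supseteq S''$ be a connected $Q$-invariant subgroup. If $\zeta^p$ is bounded on $\Sigma\cap S^\flat$, it is bounded on~$S^\flat$, hence constant there. Thus
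\begin{equation}\label{eq:norm}
\text{if $\zeta^p$ is bounded on $\Sigma\cap S^\flat$, then $S^\flat$ normalizes $\g i_0$.}
\end{equation}
In each of the three remaining cases we show that $\g i_0$ is an ideal, so that $\g i_0=0$ by Step~2. We then exhibit a decomposition for~$H$ whose ideal is zero. The representation of~$Q$ on $\g s\ominus\g s'$ is polar by~(P2). Let $\Lambda\in\g s$ be the vector dual to~$\lambda$.

\step{Step 6. The case $\lambda=0$.}
Here $V$ is central in~$\g s$, and $Q$ acts non-trivially on it. Suppose that $\zeta^p$ is unbounded on~$\Sigma$. Then there are $p_n\in\Sigma$ and $Y_n\in\g j$ with $Y_n\to0$ and $X_n:=\zeta^{p_n}(Y_n)\to X\ne0$. The elements $Z_n=\Ad(p_n)(X_n-Y_n)$ lie in $\g i_0\subseteq\g h$, and $\Ad(p_n^{-1})Z_n\to X$. By Lemma~\ref{lm:bounded}, $X$ is orthogonal to every section of~$H$ which contains~$\Sigma$. By (P2) and~(P4), every vector of~$\nu$ is tangent to such a section. So $X\in\g s'\cap V=0$, a contradiction. By~\eqref{eq:norm} we get $\g i_0=0$. Hence $\g i=V$, and $\g s'=\g a$ by $Q$-invariance.

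The fields $X^*$, $X\in V$, are bounded. So \eqref{eq:star} gives $f^2\le\mathrm{const}\cdot f$, and the fields $w_\xi^*$ are bounded along~$\Sigma$. By Lemma~\ref{lm:facts}(b) we may take $w_\xi\in V$, and these vectors exhaust~$V$. Now \eqref{eq:star} says that $V$ is orthogonal to the $H$-orbits along~$\Sigma$. Thus $H\cdot O$ is an integral manifold of the left-invariant distribution~$V^\perp$, and $V^\perp$ is a subalgebra. We obtain the decomposition for~$H$ by adding $V$ to~$\g u$.

\step{Step 7. The case $\lambda(\g i)\ne0$.}
Let $\Lambda_0\neq0$ be the $\g i$-component of~$\Lambda$. By~\eqref{eq:star}, the $\g i$-component of~$w_\lambda^*$ is $f^2\Lambda_0$. Since $|w_\lambda^*|=f\,|w_\lambda^*(e)|$, the function~$f$ is bounded. By Lemma~\ref{lm:facts}(b) we may take $w_\lambda\in\g i$. Then $w_\lambda^*=f^2\Lambda_0$, so $w_\lambda=\Lambda_0$ and $f=1$. By~\eqref{eq:star}, the $Q$-fixed vector $\Lambda-\Lambda_0$ is orthogonal to all $L$-orbits, so it vanishes by Step~1. We conclude that
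\[
\Lambda\in\g i,\qquad\lambda(p)=0\quad\text{and}\quad\Ad(p)\Lambda=\Lambda\qquad\text{for all }p\in\Sigma .
\]
Now \eqref{eq:zeta} and~\eqref{eq:norm} give $\g i_0=0$, that is, $\g i=\R\Lambda\oplus V$.

The centralizer of~$\Lambda$ in $\ker\lambda$ is a $Q$-invariant subalgebra of~$\g s$ of codimension $\dim\g i$. It contains all tangent spaces of~$\Sigma$, so it equals~$\g i^\perp$ by Lemma~\ref{lm:facts}(a). Hence $\g s=\g i^\perp\oplus\g i$ is a direct sum of ideals. The line $\g s'\cap\g i$ is spanned by $\Lambda+v$ for a $Q$-fixed $v\in V$. After conjugating by $\exp(v/|\Lambda|^2)$ we have $\Lambda\in\g s'$. Then $[\Lambda,\g s']\subseteq\g s'\cap V=0$, so $\g s'=\g a\oplus\R\Lambda$. We obtain the decomposition for~$H$ by setting $\g s_{r+1}=\R\Lambda\oplus V$, with $\g z_{r+1}=0$.

\step{Step 8. The case $\lambda\ne0$, $\lambda(\g i)=0$: only one factor is involved.}
Here $\lambda$ is a character of $\g s/\g i$, so $\Lambda=\sum b_jA_j$. By~\eqref{eq:star}, $w_\lambda=\Lambda+R$ with $R\in\g q$, and $w_\lambda^*\perp\g i$ along~$\Sigma$. So for $\eta=\lambda$ the identity~\eqref{eq:star} also holds in~$\bar S$, along~$\bar\Sigma$. We evaluate it there for three choices of~$Z$.

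First take $Z=R$. Along the geodesic with initial vector $U\in T_e\bar\Sigma$ we have $\Lambda^*=\Lambda+t[\Lambda,U]+O(t^2)$ and $R^*=tRU+O(t^2)$. Moreover $\langle\Lambda,R^*\rangle=0$, and $[\Lambda,U]\in T_e\bar\Sigma$ is orthogonal to~$RU$. The $t^2$-term of $\langle\Lambda^*+R^*,R^*\rangle=0$ therefore gives $RU=0$. So we may take $w_\lambda=\Lambda$.

Next, $Z=A_j$ gives $b_j|A_j^*|^2=b_jf^2|A_j|^2$. On~$\bar\Sigma$, the length $|A_j^*|$ is a non-constant function of the $j$-th coordinate alone. So exactly one~$b_j$ is non-zero, say~$b_1$. Scale the metric so that $A:=A_1$ is a unit vector, and put $c=\lambda(A)\ne0$. Then $f=|A^*|$.

Finally, $\langle A^*,R^*\rangle=0$ for all $R\in\g q$ along~$\bar\Sigma$, hence on all of~$\bar S$. At the point $\exp(U+X)$, where $U\in\ell_1$ and $X\in\g z_1$, we have $A^*=A+U+2X$ and $R^*=RU+RX-\frac12[U,RU]$. So $J_XU\perp\g qU$. For regular~$U$ this means $J_XU\in\ell_1$, and (ii) forces $\g z_1=0$.

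We return to~$S$. Differentiating $A^*\perp\g i$ at~$e$ in the direction of~$\ell_1$, and using $Q$-equivariance, we see that $[A,U]=U$ holds in~$\g s$ for all $U\in\g v_1$. So for a unit vector $U\in\ell_1$, formula~\eqref{eq:geod} defines a geodesic of~$\Sigma$, and $f=1/y$ along it.

The algebra $\g s'$ contains vectors $A_j+X_j$ with $X_j\in V$ fixed by~$Q$. Conjugating $H$ by $\exp(X_1/c)$, we arrange that $X_1=0$. This changes neither $L$ nor~$f$, and we apply Step~5 to the new group. By~(iii), $[A,A_j+X_j]=cX_j$, and this vector lies in $\g s'\cap V=0$. Hence $\g s'=\g a\oplus\g i_0$.

\step{Step 9. The same case: $\g i_0=0$ and $c\in\{1,2\}$.}
Fix a unit vector $U\in\ell_1$ and $0\ne\xi\in V^*$. Since $w_\xi^*(e)\perp\g s'$, we have $w_\xi=R+Y$ with $R\in\g q$ and $Y\in\g i$. Put $D=\ad A$ and $N=\ad U$. Then $[D,N]=N$, so $N$ is nilpotent. The linear forms $\zeta_n=\xi\circ\zeta\circ N^n/n!$ on~$\g i$ satisfy $\zeta_n\circ D=(c-n)\zeta_n$. Let $k$ be the largest index with $\zeta_k\ne0$, and let $m=c-k$.

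By~\eqref{eq:kill}, the $\g i$-component of~$w_\xi^*$ along~$\gamma_U$ is
\begin{equation}\label{eq:W}
W=y^{-D}\Bigl(e^{-xN}Y-\sum_{i\ge2}\frac{(-x)^i}{i!}N^{i-1}RU\Bigr),
\end{equation}
where $N^{i-1}RU$ lies in the $i$-eigenspace of~$D$. On the other hand, \eqref{eq:zeta} reads
\begin{equation}\label{eq:P}
\langle W,\cdot\rangle=y^{m-2}P,\qquad P=\sum_{n=0}^kx^ny^{k-n}\zeta_n .
\end{equation}
Applying $\zeta_n$ to~$W$, we find that
\[
p_n(x):=y^{c-n}\zeta_n(W)=y^{2m-2+k-n}\langle\zeta_n,P\rangle
\]
is a polynomial in~$x$. The first term in~\eqref{eq:W} contributes degree at most $k-n$, and from the sum only the term with $i=c-n$ can contribute. Note that $P=\zeta_0$ at $x=0$, and $P\to(\pm1)^k\zeta_k$ as $x\to\pm1$.

Take $n=k$. Since $\zeta_k\circ N=0$ on~$\g i$, we have
\[
a+bx^2=(1-x^2)^{m-1}\langle\zeta_k,P\rangle
\]
with constants $a,b$, where $b=0$ unless $m=2$. Letting $x\to1$, we see that either $m=1$, or $m=2$ and $b=-a$. In both cases $\langle\zeta_k,P\rangle$ is constant. Hence $k$ is even and $\langle\zeta_k,\zeta_0\rangle=|\zeta_k|^2$.

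Now take $n=0$. The polynomial $p_0=(1-x^2)^{m-1+k/2}\langle\zeta_0,P\rangle$ has degree at most $k+m$. As $\langle\zeta_0,P\rangle$ is bounded, it is a polynomial in~$x$ of degree at most $2-m\le1$. It takes the same value at $x=\pm1$, so it is constant. Hence $\langle\zeta_0,\zeta_k\rangle=|\zeta_0|^2$.

The two equations give $\zeta_k=\zeta_0$. Comparing eigenvalues, we get $k=0$ and $c=m\in\{1,2\}$. As $\xi$ and~$U$ were arbitrary, $[\ell_1,\g i]\subseteq\g i_0$. By equivariance, $\g v_1$ normalizes~$\g i_0$.

Let $\g e=\g u\oplus\g s_2\oplus\dots\oplus\g s_r$, and let $S^\flat$ be the subgroup with Lie algebra $\g e\oplus\R A\oplus\g i$. On $\Sigma\cap S^\flat$ we have $f=1$ and $\lambda=0$. So $S^\flat$ normalizes~$\g i_0$ by \eqref{eq:zeta} and~\eqref{eq:norm}. Thus $\g i_0$ is an ideal, and we get $\g i=V$ and $\g s'=\g a$.

\step{Step 10. The same case: the new factor.}
By~(iii), $\g e$ commutes with~$\g s_1$. So $[\g e,\g e]$ commutes with~$A$ and has no $V$-component. Since $\lambda(\g e)=0$, the space $\g e$ also commutes with~$V$. Hence $\g s$ is the orthogonal direct sum of the ideals $\g e$ and $\R A\oplus\g v_1\oplus V$. If $c=1$, then $\g v_1\oplus V$ is abelian, and we obtain the decomposition for~$H$ by adding $V$ to~$\g v_1$.

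Let $c=2$. We show that $V$ can serve as the new~$\g z_1$. Define $J_X$ on~$\g v_1$ for $X\in V$. By~(iii), $J_X\ell_1\perp\ell_1$. For $\xi=\langle X,\cdot\rangle$, equations \eqref{eq:W} and~\eqref{eq:P} give $W=Y=X$ and
\[
[U,RU]=2X,\qquad w_\xi^*=\frac xyRU+X\quad\text{along }\gamma_U .
\]
By \eqref{eq:star} and~\eqref{eq:along}, for every $R'\in\g q$ we have
\[
0=\langle w_\xi^*,R'^*\rangle=\frac{x^2}{y^2}\bigl\langle RU-\tfrac12J_XU,\,R'U\bigr\rangle .
\]
If $U$ is regular, both $RU$ and $J_XU$ lie in $\g qU=\g v_1\ominus\ell_1$. Hence $RU=\frac12J_XU$ and $[U,J_XU]=4X$. By continuity and equivariance, $|J_XU|=2|X||U|$ for all $U\in\g v_1$ and $X\in V$. So $\R A\oplus\g v_1\oplus V$ is of Damek-Ricci type.

It remains to see that the sections of~$V$ are lines. Suppose that one of them contains orthonormal vectors $X,X'$. The tangent space at~$e$ of a section of~$H$ is curvature-invariant, so \eqref{eq:curv} gives $J_XJ_{X'}\ell_1\subseteq\ell_1$. This contradicts Lemma~\ref{lm:iso}.
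\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Combine Lemma~\ref{lm:adapted} with Propositions~\ref{prop:ex} and~\ref{prop:class}.
\end{proof}

For comparison with~\cite{Ko}, we specialize to a Damek-Ricci space. If it is not symmetric, $K\ltimes S$ is its full isometry group~\cite{BTV}. On complex hyperbolic space, the second family below is case~(i) of \cite[Theorem~A]{DDK} with $k=1$.

\begin{corollary}\label{cor:DR}
Let $S$ be a Damek-Ricci space, $\g s=\g a\oplus\g v\oplus\g z$, with $\g v,\g z\ne0$. A non-trivial closed connected subgroup of $K\ltimes S$ acts polarly if and only if it is orbit equivalent to one of the following:
\begin{enumerate}
\item[(a)] a group $Q\ltimes\exp(\g b\oplus\g w\oplus\g z)$ as in \cite[Theorem~1.1]{Ko};
\item[(b)] a group $Q\ltimes\exp(\g a\oplus\g z')$, where $\g z'\subsetneq\g z$ is $Q$-invariant and $Q$ acts polarly on $\g v\oplus(\g z\ominus\g z')$ with a section $\ell\oplus\R Z$ such that $\ell\subseteq\g v$, $Z\in\g z\ominus\g z'$ and $J_X\ell\perp\ell$ for all $X\in\g z$.
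\end{enumerate}
\end{corollary}

\begin{proof}
Transitive actions belong to~(a). A proper ideal~$\g i$ has the form $\g w\oplus\g z$ or $\g z'\subsetneq\g z$. The derived algebra of $\g s/\g i$ has codimension one, so $\g s/\g i$ equals $\g s_0$ or~$\g s_1$. For $\g i=\g w\oplus\g z$, these two possibilities give~(a) with $\g b=0$ and $\g b=\g a$, respectively.

Let $\g i=\g z'$. If $r=0$, then $\g t$ acts diagonalizably on~$\g u$, so $\g u$ is central in the nilradical of $\g s/\g i$. Hence $\g a\oplus\g v\subseteq\g t$. Then $\g t=\g s$ by (i) and~(iii), and the action is trivial. If $r=1$, then $B_1=0$, because $\Omega(A_1,Z_1)=0$. By Lemma~\ref{lm:iso}, conditions (ii) and~(iii) then amount to~(b).
\end{proof}

\section{Groups which do not normalize $S$}\label{sec:fol}

Let $G$ be the identity component of the isometry group of~$S$. Choose a Levi decomposition $\g g=\g g_{nc}+\g g_c+\g r$ invariant under the isotropy group~$G_e$, where $\g g_{nc}$ and~$\g g_c$ are the non-compact and compact parts of the Levi factor. Let $\pi\colon\g g\to\g g_{nc}$ be the projection. By~\cite{GW}, see \cite[Sections~3 and~6]{Ja}, the normalizer $\g f=\g k\ltimes\g s$ of~$\g s$ is the preimage under~$\pi$ of a minimal parabolic subalgebra.

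In this parabolic subalgebra, $\pi(\g s)$ is a completely solvable ideal with a compactly embedded supplement. So it is an Iwasawa subalgebra $\g a\oplus\g n$. Since $\g g=\g g_e\oplus\g s$, there is a Cartan decomposition $\g g_{nc}=\pi(\g g_e)\oplus\g p$, and we may take $\g a\subseteq\g p$.

\begin{proof}[Proof of Theorem~\ref{thm:fol}]
The groups $S'$ act freely, and polarly by Proposition~\ref{prop:ex}. Conversely, let $H\subseteq G$ act polarly with all orbits of the same dimension. We first reduce to solvable groups, as in~\cite{BDT}. Since $S$ is contractible, $G_e$ is maximal compact in~$G$. So a maximal compact subgroup of~$H$ has a fixed point, and all isotropy groups of~$H$ are maximal compact. As $G$ is linear, the radical of~$H$ and an Iwasawa subgroup of a Levi factor generate a solvable group which is transitive on each orbit. We replace $H$ by its closure.

By Mostow's description of maximal solvable subalgebras~\cite{Mo}, we may assume after conjugation that $\pi(\g h)\subseteq\g k_\Theta\oplus\g a_\Theta\oplus\g n_\Theta$. Here $\g m_\Theta\oplus\g a_\Theta\oplus\g n_\Theta$ is the Langlands decomposition of a standard parabolic subalgebra, and $\g m_\Theta=\g k_\Theta\oplus\g p_\Theta$ is the Cartan decomposition. Put $\g s_\Theta=\g s\cap\pi^{-1}(\g a_\Theta\oplus\g n_\Theta)$. From $[\g f,\rad\g f]\subseteq\g s\subseteq\rad\g f$ we get
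\[
\g n_\Theta+[\g g,\g r]\subseteq\g s_\Theta\subseteq\g a_\Theta+\g n_\Theta+\g r .
\]
So $\pi^{-1}(\g m_\Theta)$ normalizes~$\g s_\Theta$. Thus $H\subseteq C\ltimes S_\Theta$, where $C$ is the compact connected group with Lie algebra $\g g_e\cap\pi^{-1}(\g k_\Theta)$. By Lemma~\ref{lm:adapted} we may assume that $H$ belongs to an adapted triple $(H,Q,S')$ on~$S_\Theta$, where $Q\subseteq C$ is a torus.

If $Q$ acts trivially on~$\g p_\Theta$, then $\pi(\g q)$ centralizes~$\g a$, so $H\subseteq K\ltimes S$. Then Theorem~\ref{thm:main} applies. The slice representation is trivial, so the compact factor can be omitted, and (ii) gives $\g u=0$, $\ell_j=\g v_j$ and $\g z_j=0$. We assume that $Q$ acts non-trivially on~$\g p_\Theta$ and derive a contradiction.

By~(P1), $H$ acts polarly on the invariant submanifold~$S_\Theta$. By Proposition~\ref{prop:class} it has the same orbits there as $Q\ltimes S'$. So $Q$ acts trivially on $\g s_\Theta/\g s'$, and
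\begin{equation}\label{eq:qs}
[\g q,\g s_\Theta]=[\g q,\g s']\subseteq\g h .
\end{equation}
Choose $R+Y\in\g h$, with $R\in\g q$ and $Y\in\g s'$, and $U\in[\g q,\g p_\Theta]$ such that $[R,U]\ne0$. We estimate in two ways the component of~$R^*$ normal to the $H$-orbit at $p_t=\exp(tU)\cdot e$.

Choose a $Q$-invariant inner product $(\cdot,\cdot)$ on~$\g g$ for which $\ad\g p$ consists of symmetric operators. Let $\Pi$ be the orthogonal projection of~$\g s_\Theta$ onto its $Q$-fixed part. For $Y'$ in this part, $([U,Y'],Y')=0$ by $Q$-invariance. Convexity gives $(e^{t\ad U}Y',Y')\ge(Y',Y')$. Hence there is a bounded family of $Q$-fixed vectors $Y_t\in\g s_\Theta$ with $\Pi e^{t\ad U}Y_t=\Pi Y$. By~\eqref{eq:qs},
\[
R\equiv-Y\equiv-e^{t\ad U}Y_t\pmod{\g h}.
\]
The Killing field of the last element has length $|Y_t^*(e)|$ at~$p_t$. So the normal component of $R^*(p_t)$ is bounded.

On the other hand, $Q$ normalizes~$H$ and fixes the regular point~$e$. So $R^*$ is tangent to the section~$\Sigma$ through~$e$. Choose $h\in H$ with $p_t\in h\Sigma$. Since $\Ad(h)R-R\in\g h\cap\g s_\Theta$, the normal component of $R^*(p_t)$ is $(\Ad(h)R)^*(p_t)$. Apply the $G$-equivariant, hence Lipschitz, map from~$S$ to the symmetric space of~$\g g_{nc}$. The image of~$p_t$ is a geodesic in the boundary component tangent to~$\g p_\Theta$. The Killing fields from $\g a_\Theta\oplus\g n_\Theta$ are orthogonal to this boundary component, and that of~$R$ is tangent to it. The latter is a non-zero Jacobi field along the geodesic and vanishes at $t=0$, so it is unbounded. This is the desired contradiction.
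\end{proof}

\section{Conclusion}

We have shown that the construction of~\cite{Ko}, together with the family in Corollary~\ref{cor:DR}(b), is the pattern for all polar actions which normalize a completely solvable group. As in \cite{DDK} and~\cite{Ko}, the answer is given in terms of Lie algebra data and a polar representation. We have not decided when two sets of data give orbit equivalent actions.

We have not obtained a classification of all polar actions on all solvmanifolds. The hypothesis on the normalizer cannot simply be dropped from Theorem~\ref{thm:main}: the isotropy action of a symmetric space of non-compact type has an isolated fixed point, which for our actions happens only if $S$ is abelian. Two cases remain untreated here. These are actions with singular orbits by groups not conjugate into $K\ltimes S$, and solvmanifolds which are not isometric to a completely solvable group.

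\end{document}
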